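\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\title{Unstrained Spin-Up of a Relativistic Disk,\\ and Its Cost in the Large Radius,\\ Small Angular Velocity Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A disk is generally held to be incapable of passing from rest to rotation while its elements keep their proper dimensions in their co-moving Lorentz frames. We show that it can do so if its velocity field is allowed to jump. The motions constructed are Lipschitz, free of interpenetration, and Born rigid almost everywhere, and the rim ends in exact uniform rotation. We find all final radii, rim speeds and particle speed limits for which this is possible, for the disk and for every ring. For a disk with rim speed $v$ the least possible top particle speed is $v\sqrt{2-v^2/c^2}$. The jumps are shown to be unavoidable. In the limit of large radius and small angular velocity, the internal motion required of a disk stays undiminished, while that of a ring of fixed width vanishes at a rate we determine.
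\end{abstract}

\section{Introduction}

The oldest way of treating a rotating body in special relativity assigns to each element the Lorentz frame in which it is momentarily at rest, and gives the element its usual dimensions in that frame. A motion in which every element keeps those dimensions is called Born rigid \cite{Born}. Following Klauber \cite{Klauber}, we call the use of such frames the ``traditional approach''.

Ehrenfest \cite{Ehrenfest} observed that this rule seems to make the rim of a rotating disk contract while its radius does not. Herglotz and Noether \cite{HN} then classified the smooth Born rigid motions, and it follows from their work that a disk at rest cannot be spun up in this way. That conclusion is still the accepted one \cite{Giulini,Kassner}. Later work gives up part of the rigidity, by allowing elastic strain \cite{Elastic}, by imposing rigidity only on a bounding surface \cite{Epp}, or by changing its definition \cite{Deriglazov}.

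Klauber \cite{Klauber} examined the ``limit case'', in which the radius $r$ tends to infinity and the angular velocity $\omega$ to zero with $v=\omega r$ fixed. He argued that the contraction predicted by the traditional approach is inconsistent, in this limit and away from it. He favored a non-time-orthogonal (NTO) analysis without contraction, in which the limiting frame remains distinguishable from a Lorentz frame. The standard reply to such arguments \cite{Gron,RR,Kassner} is that steady rotation has a consistent non-Euclidean geometry, and that a disk is necessarily strained on the way there.

In this article we show that the strain is not necessary. We keep Born's condition almost everywhere in the body and give up the continuity of the velocity. A disk can then be spun up to any rim speed below that of light. Indeed, almost every event in its history can be made to lie in an open region where the material is unstrained and at rest in a single Lorentz frame. We determine exactly which spin-ups exist (Theorem~\ref{thm:spin}), prove that the velocity has to be discontinuous (Theorem~\ref{thm:jump}), and find what remains of the construction in the limit case (Theorem~\ref{thm:limit}).

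The existence proof uses convex integration, a method due to Nash and Gromov \cite{Nash}. The particular techniques borrowed are credited in the Appendix. We know of no earlier application of the method to Born rigidity.

\section{The Traditional Approach}

We set $c=1$. A body at rest occupies a bounded connected open set $B\subset\R^n$, $n\ge2$. The particle labeled $X$ is at $y(t,X)$ at lab time $t$. Write
\[
z=(t,X),\qquad \Omega=\R\times B,\qquad Y(z)=(t,y(z)),
\]
\[
u=\partial_t y,\qquad F=\partial_X y,\qquad J=\det F .
\]
The full derivative $Dy=(u\,|\,F)$ is an $n\times(n+1)$ matrix. We use $\|\cdot\|$ for the operator norm and $|\cdot|$ for the Euclidean norm of a vector or matrix. All lengths in the $(t,X)$ space are Euclidean.

A \emph{motion} is a continuous map $y:\R\times\overline B\to\R^n$ with these properties:
\begin{itemize}
\item $Y$ is one-to-one, so that matter does not interpenetrate;
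\item $Y$ on $\Omega$, and $Y^{-1}$ on the open set $Y(\Omega)$, are locally Lipschitz with bounded derivatives;
\item $|u|<1$ and $J>0$ almost everywhere (a.e.).
\end{itemize}
In particular $J$ is bounded below by a positive constant. World lines are continuous and timelike, but they may have corners.

A material element $dX$ has lab extent $\xi=F\,dX$. In its co-moving Lorentz frame its squared length is
\[
|\xi|^2+\frac{(u\cdot\xi)^2}{1-|u|^2}=dX^T h\,dX,\qquad h=F^T(I-uu^T)^{-1}F .
\]
The motion is \emph{Born rigid} on a set if $h=I$ a.e.\ on that set. This condition has a purely Euclidean form.

\begin{lemma}\label{lem:euclid}
Let $A=(u\,|\,F)$ with $|u|<1$ and $\det F>0$. Then
\[
h=I\iff AA^T=I,\qquad h\le I\iff\|A\|\le1,\qquad h<I\iff\|A\|<1 .
\]
If $h=I$, then $J=\sqrt{1-|u|^2}$.
\end{lemma}

\begin{proof}
Put $P=(I-uu^T)^{-1/2}$. The matrix $h=(PF)^T(PF)$ has the same eigenvalues as $PFF^TP$, and
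\[
PFF^TP-I=P(FF^T+uu^T-I)P=P(AA^T-I)P .
\]
This gives the equivalences. The last claim is the determinant of $FF^T=I-uu^T$.
\end{proof}

Thus a Born rigid motion is locally $1$-Lipschitz in $(t,X)$, and its Lorentz factor is $1/J$. Note also that $\|A\|\le1$ and $\det F>0$ together imply $|u|<1$.

\section{Piecewise Inertial Approach}

\subsection{Background}

A rod moving with velocity $u$ has the same lab length as one moving with velocity $-u$. If all its particles reverse at one lab instant, it is unstrained both before and after. Repeated reversals therefore keep a rod contracted although it goes nowhere. This suggests supplying the missing radial contraction of a rotating disk by a fine internal motion. The difficulty is to fit such motions together exactly throughout the body.

Call a motion \emph{slack} on an open set $U\subset\Omega$ if it is $C^1$ there and $\|Dy\|<1$ at every point of $U$. By Lemma~\ref{lem:euclid}, every element is then compressed in every direction. Call a motion \emph{piecewise inertial} on $U$ if $U$ has an open subset of full measure on each component of which $y$ is affine and Born rigid. In each such piece the material is unstrained and at rest in one Lorentz frame.

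\begin{theorem}\label{thm:h}
Let the motion $y_0$ be slack on $U$, let $J_0=\det\partial_Xy_0$, and let $\varepsilon>0$. For each of (a) and (b) there is a motion $y$, equal to $y_0$ outside $U$ and with $|y-y_0|\le\varepsilon$ everywhere, that has the stated property.
\begin{enumerate}
\item[(a)] $y$ is Born rigid on $U$, and $\sqrt{1-|u|^2}=J_0$ a.e.\ in $U$.
\item[(b)] $y$ is piecewise inertial on $U$, and $\bigl|\sqrt{1-|u|^2}-J_0\bigr|\le\varepsilon$ a.e.\ in $U$.
\end{enumerate}
\end{theorem}

The proof is given in the Appendix.

\subsection{Non-limit Case}

Take $n=2$ and identify $\R^2$ with $\mathbb C$. Let $B$ be the ring $S<|X|<R$ or, when $S=0$, the full disk $|X|<R$. Put $q=S/R$. Fix $r>0$ and $0<v<1$, and write $\omega=v/r$ and $\gamma=(1-v^2)^{-1/2}$.

A \emph{spin-up} to radius $r$ and rim speed $v$ is a motion with $y(t,X)=X$ for $t\le0$ whose edges rotate uniformly from some time $T$ on. That is, for $t\ge T$,
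\begin{equation}\label{eq:edges}
y(t,Re^{i\varphi})=r\,e^{i(\varphi+\omega t+\varphi_1)},\qquad
y(t,Se^{i\varphi})=r_0\,e^{i(\varphi+\omega t+\varphi_2)},
\end{equation}
for some constants $\varphi_1,\varphi_2$ and $0<r_0<r$. For the disk the second condition is dropped and we set $r_0=0$. No symmetry is assumed in the interior.

\begin{theorem}\label{thm:spin}
Let $\Gamma\ge1$. A Born rigid spin-up to radius $r$ and rim speed $v$, with Lorentz factor at most $\Gamma$ a.e., exists if and only if
\begin{equation}\label{eq:main}
\frac{1-q^2}{\Gamma}+\frac{q^2}{\Gamma^2}\ \le\ \frac{r^2}{R^2}\ \le\ 1-v^2 .
\end{equation}
If in addition the first inequality is strict, the spin-up can be taken piecewise inertial.
\end{theorem}

For given $v$, the least possible $\Gamma$ is therefore the positive root $\Gamma_*$ of
\begin{equation}\label{eq:star}
\Gamma_*^2=\gamma^2\bigl[(1-q^2)\Gamma_*+q^2\bigr].
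\end{equation}
It is attained, and only with $r=R/\gamma$. For a disk,
\[
\Gamma_*=\gamma^2,\qquad\text{which corresponds to the speed}\qquad v\sqrt{2-v^2}.
\]
For example, a disk can reach rim speed $3/5$ unstrained, at $4/5$ of its rest radius, with Lorentz factor at most $25/16$. No smaller bound will do.

We prove existence here and necessity in Section~\ref{sec:nec}.

\begin{proof}[Proof of existence]
Assume \eqref{eq:main} and define $d\in(0,1)$ by
\[
(1-q^2)d+q^2d^2=r^2/R^2 .
\]
The left side increases with $d$, so $d\ge1/\Gamma$, with strict inequality when the first inequality in \eqref{eq:main} is strict. Put
\[
T_1=R\arccos\sqrt d,\qquad T=T_1+S\sqrt{d(1-d)} .
\]
We build a slack spin-up of the form $y_0(t,se^{i\varphi})=\rho(t,s)e^{i(\varphi+\theta(t))}$. It shrinks first and rotates afterwards: $\theta=0$ for $t\le T$, and $\theta=\omega(t-T)$ for $t\ge T$, when $\rho$ no longer depends on $t$. Since $\rho_t\dot\theta=0$, in polar frames
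\[
Dy_0Dy_0^T=\operatorname{diag}\Bigl(\rho_t^2+\rho_s^2,\ \ \frac{\rho^2}{s^2}+\rho^2\dot\theta^2\Bigr),\qquad J_0=\frac{\rho\rho_s}{s}.
\]
We check in each of three stages that both diagonal entries are below $1$ inside the body.

1) For $0<t<T_1$ let $\rho=s\cos(t/R)$. The entries are $\cos^2(t/R)+(s/R)^2\sin^2(t/R)$ and $\cos^2(t/R)$, and $J_0=\cos^2(t/R)\ge d$.

2) For $T_1<t<T$, a stage absent for the disk, let
\[
\rho^2=ds^2-d(1-d)S^2+(T-t)^2 .
\]
Then $J_0=d$ and $\rho^2/s^2\le d<1$. Also
\[
\rho^2(1-\rho_t^2-\rho_s^2)=d(1-d)(s^2-S^2)>0 .
\]

3) For $t>T$ let $\rho^2=ds^2-d(1-d)S^2$. Again $J_0=d$, and $\rho_s<1$ by the preceding identity. We have $\rho(R)=r$ and $\rho(S)=dS$. As $\rho$ is increasing and $\rho/s$ is nondecreasing, for $s<R$
\[
\frac{\rho^2}{s^2}+\omega^2\rho^2<\frac{r^2}{R^2}+v^2\le1 .
\]

The stages join continuously with each other and with the state of rest at $t\le0$. The function $\rho$ increases with $s$, and $J_0\ge d$. So $y_0$ is a spin-up, and it is slack on $U=\{t>0,\ t\ne T_1,T\}\times B$.

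Theorem~\ref{thm:h}(a) now gives a Born rigid motion with the same edges and with Lorentz factor at most $1/d\le\Gamma$. If $d>1/\Gamma$, use Theorem~\ref{thm:h}(b) with $\varepsilon<d-1/\Gamma$.
\end{proof}

The map $(y(t,X),X_3)$ is Born rigid in three dimensions whenever $y$ is in two. The existence statement therefore holds for solid and hollow cylinders as well.

\section{Challenges to the Piecewise Inertial Approach}

Three objections suggest themselves.

1) The body shrinks, and its particles move faster than its rim. Might a better construction keep the original radius, or make do with lower speeds?

2) The construction uses infinitely many changes of velocity. Might a continuous velocity field, or finitely many smooth pieces, be enough?

3) In the limit case the acceleration of the rim tends to zero. Should the internal motion not then disappear, leaving each part of the body simply at rest in the rim's Lorentz frame?

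\section{Replies to the Challenges}

The three subsections follow the order of the objections.

\subsection{Contraction and Speed}\label{sec:nec}

Neither bound in \eqref{eq:main} can be improved. The upper one is the classical contraction of the rim.

\begin{proof}[Proof of necessity in Theorem~\ref{thm:spin}]
By Lemma~\ref{lem:euclid}, $y$ lengthens no curve in $\Omega$. Approximating from inside, we see that it lengthens no curve on the cylinder $|X|=R$ either. In the flat coordinates $(t,R\varphi)$ on that cylinder, the first map in \eqref{eq:edges} has derivative of norm $(v^2+r^2/R^2)^{1/2}$. Hence $r^2/R^2\le1-v^2$.

For almost every $t>T$ we have $J(t,\cdot)\ge1/\Gamma$ a.e. The map $y(t,\cdot)$ is continuous and one-to-one on $\overline B$, so it takes $B$ onto the region bounded by the images of the edges. The area formula gives
\begin{equation}\label{eq:area}
\pi(r^2-r_0^2)=\int_BJ\,dX\ \ge\ \frac{\pi(R^2-S^2)}{\Gamma}.
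\end{equation}
For a ring, the strip $S<|X|<S+\eta$ is mapped into $r_0<|x|\le r_0+\eta$, because radial segments are not lengthened. Comparing areas,
\[
2r_0\eta+\eta^2\ge(2S\eta+\eta^2)/\Gamma .
\]
Dividing by $\eta$ and letting $\eta\to0$ gives
\begin{equation}\label{eq:inner}
r_0\ge S/\Gamma ,
\end{equation}
which is trivially true for the disk. Inequalities \eqref{eq:area} and \eqref{eq:inner} give the lower bound in \eqref{eq:main}.
\end{proof}

\subsection{Continuity of the Velocity}

The Herglotz--Noether theorem assumes a smooth velocity field, so Theorem~\ref{thm:spin} does not contradict it. The next result shows that Ehrenfest's obstruction already holds when the velocity is merely continuous, even if only near one event on the rim. Its proof adapts the usual argument that characteristics of the eikonal equation are straight.

\begin{theorem}\label{thm:jump}
Let $y$ be a Born rigid spin-up, and let $z_*=(t_*,X_*)$ with $t_*>T$ and $|X_*|=R$. There is no ball about $z_*$ on whose intersection with $\Omega$ the velocity $u$ agrees a.e.\ with a continuous function.
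\end{theorem}

\begin{proof}
Suppose $N$ is such an intersection. We may take it to lie in $t>T$ and away from the inner edge. Since $J$ is bounded below, $|u|\le V$ for some $V<1$.

For a unit vector $e\in\R^2$, the field $E=(u\cdot e,e)$ is continuous on $Y(N)$. Let $Z=Y^{-1}$ and $A=Dy$. From $AA^T=I$ we get $DY\,A^Te=E$. Thus $DZ\,E=A^Te$ has length $1$ a.e.

Fix $z_0\in N$. By Peano's theorem, $E$ has a maximal integral curve $C(\sigma)$ with $C(0)=Y(z_0)$. Let $Z_\eta$ be a mollification of $Z$. Since $DZ$ is bounded and $E$ is continuous,
\[
|DZ_\eta\,E|\le1+o(1)\qquad(\eta\to0)
\]
uniformly on compact subsets of $Y(N)$. So $z(\sigma)=Z(C(\sigma))$ is $1$-Lipschitz in $\sigma$.

On the other hand $y(z(\sigma))=y(z_0)+\sigma e$, and $y$ is locally $1$-Lipschitz. Hence $|z(\sigma)-z(\sigma')|=|\sigma-\sigma'|$ for nearby parameters, and $z(\sigma)$ is a straight line. We have found a unit vector $L(e)$, with time component $u(z_0)\cdot e$, such that
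\begin{equation}\label{eq:line}
y(z_0+\sigma L(e))=y(z_0)+\sigma e .
\end{equation}
By maximality, \eqref{eq:line} holds in both directions until the line meets $\partial N$.

For two unit vectors $e,e'$ and small $\sigma,\sigma'$ of either sign, the Lipschitz bound gives
\[
|\sigma e-\sigma'e'|\le|\sigma L(e)-\sigma'L(e')| .
\]
Therefore $L(e)\cdot L(e')=e\cdot e'$, and $L$ extends to a linear isometry. The lines \eqref{eq:line} thus lie in a plane $\Pi$ through $z_0$. This plane is a graph over the $X$ plane with slope at most $V/\sqrt{1-V^2}$.

Choose $z_0$ close to $z_*$. Then the rays from $z_0$ in $\Pi$ whose spatial direction is within $\pi/4$ of $X_*$ first meet $\partial N$ on the cylinder $|X|=R$. Their endpoints fill an arc of the ellipse in which $\Pi$ cuts that cylinder. The minor semi-axis of this ellipse is $R$.

By \eqref{eq:line} and \eqref{eq:edges}, the arc is congruent to part of a circle of radius $r$. The ellipse is therefore such a circle, and $r=R$. This contradicts $r\le R/\gamma$.
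\end{proof}

Discontinuities thus accumulate at every event of the rotating rim, and no finite number of smooth pieces can suffice.

\subsection{The Limit Case}

The answer to the third objection depends on how much of the body is kept as the radius grows. Call a Born rigid spin-up \emph{optimal} if its Lorentz factor is at most $\Gamma_*$ a.e. Then $r=R/\gamma$. If $R\to\infty$ at fixed $v$, both $\omega$ and $\omega^2r$ tend to zero.

The velocity of uniform rotation at the point $y$ is $i\omega y$, so the internal motion is $u-i\omega y$. For a ring we measure it by
\[
\Delta^2=\Bigl\langle\frac{r^2}{|y|^2}\,|u-i\omega y|^2\Bigr\rangle ,
\]
where $\langle\cdot\rangle$ is the average over $B$ and over $T<t<T'$, in the limit $T'\to\infty$. The weight $r^2/|y|^2$ tends to $1$ for a thin ring.

\begin{theorem}\label{thm:limit}
Fix $v\in(0,1)$.
\begin{enumerate}
\item[(a)] For a disk of any radius, $\Gamma_*=\gamma^2$. In every optimal spin-up,
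\[
|u-i\omega y|\ge v\bigl(\sqrt{2-v^2}-1\bigr)\qquad\text{a.e. for }t>T .
\]
\item[(b)] For a ring of rest width $w=R-S$, as $w/R\to0$,
\[
\Gamma_*=\gamma+\gamma(\gamma-1)\frac wR+O\Bigl(\frac{w^2}{R^2}\Bigr),
\]
and every optimal spin-up has
\[
\Delta^2=\frac{(\gamma-1)(\gamma^2+\gamma+2)}{\gamma^2}\,\frac wR+O\Bigl(\frac{w^2}{R^2}\Bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In an optimal spin-up, equality holds throughout \eqref{eq:main}, and hence in \eqref{eq:area} and \eqref{eq:inner}. So $r_0=S/\Gamma_*$, and for $t>T$ we have $J=1/\Gamma_*$ a.e. That is, $|u|=V$ a.e., where $V^2=1-\Gamma_*^{-2}$. For the disk $V=v\sqrt{2-v^2}$ while $|\omega y|\le v$, which proves (a).

For the ring put $x=w/R$, so that $1-q^2=2x-x^2$. Equation \eqref{eq:star} reads
\[
\Gamma_*^2-\gamma^2=\gamma^2(1-q^2)(\Gamma_*-1),
\]
which gives the expansion of $\Gamma_*$. It follows that
\[
V^2=v^2+\frac{2(\gamma-1)}{\gamma^2}\,x+O(x^2),\qquad \frac{r_0}{r}=1-\gamma x+O(x^2).
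\]

Let $\vartheta$ be the polar angle of $y$. Each particle is joined to a rim particle by a radial material segment. The image of this segment has length at most $w$ and stays in $|y|\ge r_0$. Hence $\vartheta-\omega t$ is bounded for $t>T$, and $\langle\partial_t\vartheta\rangle=\omega$. Now
\[
\frac{|u-i\omega y|^2}{|y|^2}=\frac{V^2}{|y|^2}-2\omega\,\partial_t\vartheta+\omega^2 .
\]
Since $J$ is constant, the average of $|y|^{-2}$ over $B$ equals its area average over the annulus $r_0<|y|<r$. Thus
\[
\Delta^2=V^2\,\frac{2r^2\ln(r/r_0)}{r^2-r_0^2}-v^2
=\Bigl[\frac{2(\gamma-1)}{\gamma^2}+\gamma v^2\Bigr]x+O(x^2).
\]
Substituting $v^2=1-\gamma^{-2}$ completes the proof.
\end{proof}

For a ring of fixed width, then, the internal velocity vanishes like $\sqrt{w/R}$ in the root mean square, and the velocities approach those of the traditional picture. For a whole disk the limit changes nothing.

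\section{Other Considerations}

\subsection{General Motion}

Theorem~\ref{thm:h} also identifies the motions that an unstrained body can imitate. Let $y_0$ be a motion that is $C^1$ on an open subset of $\Omega$ of full measure. Then $y_0$ is a locally uniform limit of Born rigid motions if and only if it stretches no element, that is, $h\le I$ a.e.

Indeed, the bound $\|Dy\|\le1$ survives locally uniform limits. Conversely, if $\|Dy_0\|\le1$, then $(1-\varepsilon)y_0$ is slack on that open subset and Theorem~\ref{thm:h} applies. In particular a solid body of any shape can be shrunk and then turned while remaining Born rigid.

\subsection{Meter Sticks and Masses}

Klauber \cite{Klauber} objected that contraction is reciprocal between Lorentz frames but would have to be absolute on a rim. In a piecewise inertial spin-up both are true. Each piece is in the ordinary reciprocal relation with the lab, and the rim, as a consequence, obeys $r\le R/\gamma$. The NTO prediction that an unstrained disk keeps the radius $R$ is incompatible with this inequality at every size.

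His proposed test for the limit case is a change of mass from $m$ to $m\sqrt{1-v^2}$. That quantity is the familiar conserved combination $\gamma m-\omega(\gamma mvr)$ of lab energy and angular momentum. The energy of the particle in its co-moving frame is still $m$.

\subsection{Scope of the Results}

Like the statements of Ehrenfest, Herglotz and Noether, ours are kinematic. They concern a continuum driven by whatever external forces are needed. Here those forces are impulsive and act on arbitrarily fine scales, so we make no claim that a real material could be driven in this way. In the limit case it is the edges whose acceleration tends to zero, not the interior particles.

Born's condition holds almost everywhere. By Fubini's theorem, almost every material circle and almost every material radius has its rest length, measured in the co-moving frames, at almost every time. Exceptional sets of zero volume may be compressed. The edges are such a set during the shrinking stages of our construction. The final rim is itself unstrained when $r=R/\gamma$.

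\section{Summary and Conclusions}

The rule that material elements keep their proper dimensions in their local Lorentz frames is consistent with spinning a disk up from rest, once the velocity may jump. Condition \eqref{eq:main} is necessary and sufficient for such a spin-up. The body must contract by at least the factor $1/\gamma$, and for a disk the least possible top Lorentz factor is $\gamma^2$. With a continuous velocity field no such spin-up exists.

In the large radius, small angular velocity limit, the contraction persists. The excess Lorentz factor needed to achieve it without strain is $\gamma(\gamma-1)$ for a disk of any size. For a ring of fixed width it is asymptotic to $\gamma(\gamma-1)w/R$.

\section*{Appendix: Proof of Theorem~\ref{thm:h}}

The use of divergence-free flows to preserve a determinant follows M\"uller and \v{S}ver\'ak \cite{MS}. The scheme in which each oscillation gains an amount controlled by the remaining defect is of the kind used by De~Lellis and Sz\'ekelyhidi \cite{DS}. Exhaustion by affine pieces is familiar from the theory of differential inclusions \cite{Pieces}. We give the argument in full.

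A \emph{rearrangement} of a motion $y$ in an open set $O\subset\Omega$ is a map $y'$ with $Y'=\Psi\circ Y$. Here $\Psi$ is a $C^1$ diffeomorphism of spacetime that preserves $t$ and is the identity outside a compact subset of $Y(O)$. A rearrangement is automatically free of interpenetration, and a rearrangement of a rearrangement is again one.

Given $0<\kappa\le1$ and a matrix with $\|A\|\le\kappa$, let $\sigma(A)$ be the smallest of its $n$ singular values and put
\[
\delta(A)=\kappa-\sigma(A).
\]
Then $\delta(A)=0$ exactly when $AA^T=\kappa^2I$.

\begin{lemma}[One oscillation]\label{lem:osc}
Let the motion $y$ be $C^1$ with $\|Dy\|<\kappa$ on a bounded open set $O$. For all large $\lambda$ there are rearrangements $y_\lambda$ in $O$, with $\|Dy_\lambda\|<\kappa$ on $O$ and $J_\lambda=J$, such that $y_\lambda\to y$ uniformly and
\[
\liminf_{\lambda\to\infty}\int_O|Dy_\lambda-Dy|^2\ge\frac1{512}\int_O\delta(Dy)^2 .
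\]
\end{lemma}

\begin{proof}
\emph{Choice of direction.} Fix $z_0\in O$. Put $A=Dy(z_0)=(u\,|\,F)$ and $\alpha=\delta(A)/2$. Let $a_1,\dots,a_{n-1},a$ be orthonormal eigenvectors of $AA^T$, with $a$ belonging to the least eigenvalue. Choose a unit vector $b=(b_0,\xi)\in\R^{1+n}$ orthogonal to the $n$ vectors
\[
A^Ta_1,\ \dots,\ A^Ta_{n-1},\ (0,F^{-1}a).
\]
The transpose of $A+\tau ab^T$ sends $a_j$ to $A^Ta_j$ and $a$ to $A^Ta+\tau b$. These images are mutually orthogonal, and the last has length at most $\sigma(A)+|\tau|$. Hence
\begin{equation}\label{eq:seg}
\|A+\tau ab^T\|<\kappa\qquad\text{for }|\tau|\le\alpha .
\end{equation}
If $\xi=0$, tilt $b$ slightly so that $\xi\ne0$ and still $\xi\cdot F^{-1}a=0$. This is possible since $n\ge2$, and \eqref{eq:seg} persists. Put
\[
k=F^{-T}\xi,\qquad \nu=b_0-k\cdot u,\qquad p(t,x)=\nu t+k\cdot x .
\]
Then $k\ne0$ and $k\cdot a=0$. The gradient $\beta$ of $p\circ Y$ equals $b$ at $z_0$.

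On the closure of every small enough ball $G$ centered at $z_0$ we have
\begin{equation}\label{eq:G}
\|Dy+\tau a\beta^T\|<\kappa\quad(|\tau|\le\alpha),\qquad|\beta|\ge\tfrac12,\qquad\delta(Dy)\le2\delta(A).
\end{equation}

\emph{The flow.} Take a smooth function $\chi$ with $0\le\chi\le1$, compactly supported in $Y(G)$, such that $\chi\circ Y=1$ on at least half of $G$. With $\nabla$ the spatial gradient, define
\[
g=-\frac{\alpha}{\lambda^2|k|^2}\,\chi\cos\lambda p,\qquad W=(k\cdot\nabla g)\,a-(a\cdot\nabla g)\,k .
\]
The field $W$ has zero spatial divergence. Because $k\cdot a=0$,
\[
W=O(\lambda^{-1}),\qquad k\cdot W=O(\lambda^{-2}),\qquad
DW=\alpha\chi\cos(\lambda p)\,a\,(\nu,k)^T+O(\lambda^{-1}).
\]
Let $\Psi$ be the time-one flow of the field $(0,W)$ on spacetime. It preserves $t$ and spatial volume, so the rearrangement $y_\lambda$ that it defines has $J_\lambda=J$.

Along a flow line, both the position and the phase $\lambda p$ change by $O(\lambda^{-1})$. The coefficient of the linearized flow equation is therefore $M+O(\lambda^{-1})$, where
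\[
M=\alpha\chi\cos(\lambda p)\,(0,a)(\nu,k)^T
\]
is evaluated at the starting point. Since $M^2=0$, Gronwall's inequality gives $D\Psi=I+M+O(\lambda^{-1})$. Thus $y_\lambda-y=O(\lambda^{-1})$ and
\[
Dy_\lambda=Dy+\alpha\,\bigl[(\chi\cos\lambda p)\circ Y\bigr]\,a\beta^T+O(\lambda^{-1}).
\]
By \eqref{eq:G}, $\|Dy_\lambda\|<\kappa$ for large $\lambda$. Change variables by $Y$ and apply the Riemann--Lebesgue lemma to obtain
\[
\int_G|Dy_\lambda-Dy|^2\to\frac{\alpha^2}{2}\int_G(\chi\circ Y)^2|\beta|^2\ge\frac{\alpha^2|G|}{16}\ge\frac1{256}\int_G\delta(Dy)^2 .
\]

\emph{Covering.} By Vitali's theorem, finitely many disjoint balls of this kind carry at least half of $\int_O\delta(Dy)^2$. Perform the construction in each of them.
\end{proof}

\begin{lemma}[Iteration]\label{lem:iter}
Under the same hypotheses, and for any $\varepsilon>0$, there are rearrangements $y_j$ of $y$ in $O$ with
\[
\|Dy_j\|<\kappa\ \text{ on }O,\qquad J_j=J,\qquad|y_j-y|\le\varepsilon,
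\]
such that $y_j$ converges uniformly, $Dy_j$ converges in $L^2(O)$, and $\delta(Dy_j)\to0$ in $L^2(O)$.
\end{lemma}

\begin{proof}
In Lemma~\ref{lem:osc}, the differences $Dy_\lambda-Dy$ are bounded and $y_\lambda\to y$ uniformly. So these differences tend weakly to zero in $L^2(O)$. Starting from $y$ at $j=0$, we can therefore choose $y_{j+1}$ so that $|y_{j+1}-y_j|\le\varepsilon2^{-j-1}$ and
\begin{gather}
\int_O|Dy_{j+1}-Dy_j|^2\ge\frac1{1000}\int_O\delta(Dy_j)^2,\label{eq:gain}\\
\Bigl|\int_O(Dy_{j+1}-Dy_j)\cdot Dy_i\Bigr|\le2^{-j}\qquad(i\le j).\notag
\end{gather}
Put $I_j=\int_O|Dy_j|^2$, a bounded sequence. For $l>j$,
\[
0\le\int_O|Dy_l-Dy_j|^2\le I_l-I_j+2^{2-j}.
\]
It follows that $\liminf I_l\ge\limsup I_j$, so $I_j$ converges. The same inequality then shows that $Dy_j$ is Cauchy in $L^2$. Finally, \eqref{eq:gain} gives $\delta(Dy_j)\to0$.
\end{proof}

\begin{lemma}[Inertial pieces]\label{lem:core}
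Let $y$ be slack on a bounded open set $O$, and let $\varepsilon>0$. There is a rearrangement $y'$ in $O$, with $|y'-y|\le\varepsilon$ and $|J'-J|\le\varepsilon$, that is affine and Born rigid on finitely many disjoint closed balls in $O$ and slack on the rest of $O$. The balls have total measure at least $4^{-n-1}|O|/2$.
\end{lemma}

\begin{proof}
Take an open set $O'$ with compact closure in $O$ and $|O'|>\frac34|O|$. For small $\eta>0$ we have $\|Dy\|<\kappa=1-\eta$ on $O'$. Lemma~\ref{lem:iter} on $O'$ gives a rearrangement $y_1$, with $J_1=J$ and $|y_1-y|\le\varepsilon/2$, for which the open set
\[
O''=\{z\in O':\delta(Dy_1)<\eta/5\}
\]
has measure greater than $\frac23|O|$.

Let $z_0\in O''$. The singular value decomposition gives a matrix $Q$ with $QQ^T=I$ and $\|Dy_1(z_0)-\kappa Q\|<\eta/5$. On a closed ball in $O''$ of small radius $\varrho$ about $z_0$, write $\zeta=z-z_0$ and
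\[
y_1=y_1(z_0)+\kappa Q\zeta+f,\qquad\|Df\|<\eta/5,\qquad|f|\le\eta|\zeta|/5 .
\]
Choose smooth functions $\mu$ and $\phi$ on $[0,1]$ as follows.
\begin{itemize}
\item $\mu$ is nonincreasing, equals $1$ exactly on $[0,\frac14]$, equals $\kappa$ on $[\frac12,1]$, and has $|\mu'|\le8\eta$.
\item $\phi$ takes values in $[0,1]$, vanishes on $[0,\frac12]$, equals $1$ near $1$, and has $|\phi'|\le4$.
\end{itemize}
With $x=|\zeta|/\varrho$, replace $y_1$ on the ball by
\[
y'=y_1(z_0)+\mu(x)\,Q\zeta+\phi(x)\,f .
\]

For $x\le\frac14$ we have $Dy'=Q$. For $\frac14<x\le\frac12$, the derivative of $\mu(x)\zeta$ is symmetric with eigenvalues $\mu$ and $\mu+x\mu'$. These lie in $[\kappa-4\eta,1)$, so $\|Dy'\|<1$. For $x\ge\frac12$ we have $\|Dy'-\kappa Q\|<\eta$, and again $\|Dy'\|<1$. In all three regions $\|Dy'-Dy_1\|\le5\eta$.

Do this in finitely many disjoint balls of total measure at least $|O|/2$, which exist by Vitali's theorem. Since $\|Dy_1\|<1$ and $J_1=J$ on $O$, the norm of $DY_1^{-1}$ on $Y_1(O)$ has a bound independent of $\eta$. For small $\eta$, the map $Y'\circ Y_1^{-1}$, extended by the identity, therefore has derivative within $\frac12$ of $I$. It is thus a $C^1$ diffeomorphism, and $y'$ is a rearrangement.

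Also $|J'-J|\le5n\eta$ and $|y'-y_1|\le5\eta\varrho$. For small $\eta$ this gives the required estimates and $J'>0$. The balls $x\le\frac14$ are the ones claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:h}]
We may assume $\varepsilon<\frac12\operatorname{ess\,inf}J_0$. Suppose first that $U$ is bounded.

For (a), take the sequence of Lemma~\ref{lem:iter} with $O=U$ and $\kappa=1$. Its limit $y$ satisfies $DyDy^T=I$ and $J=J_0$ a.e.\ in $U$.

For (b), apply Lemma~\ref{lem:core} repeatedly, with tolerances $\varepsilon/2,\varepsilon/4,\dots$, each time on the part of $U$ outside the closed balls already produced. The measure of that part tends to zero geometrically, and the balls are never altered again. The uniform limit $y$ is thus affine with $DyDy^T=I$ and $|J-J_0|\le\varepsilon$ on open balls that fill almost all of $U$.

It remains to show that in both cases $y$ is a motion. The approximations have the form $Y_j=\Psi_j\circ Y_0$. On $U$ they satisfy $\|Dy_j\|\le1$ and $J_j\ge J_0/2$, so that $\|F_j^{-1}\|\le2/J_0$. Outside $Y_0(U)$ each $\Psi_j$ is the identity. Hence $\Psi_j$ and $\Psi_j^{-1}$ are Lipschitz on all of spacetime, with a constant that depends only on $y_0$.

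The limit $\Psi$ is then a bi-Lipschitz homeomorphism with the same constant. It preserves $t$, it is the identity outside $Y_0(U)$, and $Y=\Psi\circ Y_0$. So $y$ is a motion. Lemma~\ref{lem:euclid} gives Born rigidity on $U$ and $J=\sqrt{1-|u|^2}$.

If $U$ is unbounded, apply the above to each set $U\cap\{l<t<l+1\}$ with $l$ an integer. The resulting maps $\Psi$ act in disjoint time slabs, are the identity on the boundaries of those slabs, and share one Lipschitz bound. They therefore join to give the required motion.
\end{proof}

\end{document}
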